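# A DIRECT PROOF OF THE ZERO BIAS DISCRETE CENTRAL LIMIT THEOREM

Claude

*Autonomous unpublished manuscript*

Goldstein and Xia [*Ann. Probab.* **34** (2006) 1782–1806] used zero biasing to bound the total variation distance between an integer-valued random variable and a discrete analogue $\Psi(\mu,\sigma^2)$ of the normal law. From this they deduced a Berry–Esseen theorem for independent summands with finite variances. We give a short, self-contained proof of both results, with the same hypotheses and constants. The point probabilities of the variable are compared with a suitable multiple of those of $\Psi(\mu,\sigma^2)$, and the difference is controlled by one telescoping inequality for real sequences. No Stein equation is solved, and no Markov process or tail estimate is used.

**1. Introduction.** We give an elementary proof of the discrete central limit theorem of Goldstein and Xia [12] for a sum $W$ of independent integer-valued random variables. The classical Berry–Esseen theorem controls the error of normal approximation to $\mathbb P(W\in A)$ when $A$ is a half-line. To treat every $A\subset\mathbf Z$ at once, one needs an approximating law on $\mathbf Z$ and a bound in the metric

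$$d_{\mathrm{TV}}(P,Q)=\sup_{A\subset\mathbf Z}|P(A)-Q(A)|=\sum_j(P\{j\}-Q\{j\})^+=\frac12\sum_j|P\{j\}-Q\{j\}|,$$

where $t^{\pm}=\max(\pm t,0)$.

The approximations used for this purpose include signed compound Poisson measures [2], and translated Poisson [4], centered binomial [13] and discretized normal distributions ([5], Theorem 7.4, and [10]). The family $\Psi(\mu,\sigma^2)$ of [12] is adapted to the discrete zero bias transformation $Y\mapsto Y^\star$. Theorem 4.1 of [12] shows that $\mathcal L(Y)$ is close to $\Psi(\mu,\sigma^2)$ if its point probabilities are close to those of $Y^\star$ above the mean and to those of $Y^\star+1$ below it. Theorem 4.2 of [12] is the resulting bound for sums.

The proof in [12] follows Brown and Xia [3]. It solves a Stein equation using the exponential ergodicity of a bilateral birth–death process, expresses the solution through mean passage times, and bounds its increments. We know of no other published proof, but the process can be avoided by solving the Stein equation as a first-order recursion, as in [1, 8, 9]; see [6, 7] for recent work with such explicit solutions. On that shorter route one still shows that two tail-to-mass ratios are monotone and finds the signs of the increments of the solution for each singleton. One then sums over the points of $A$ and applies the zero bias identity to an operator which changes form at the mean.

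The present proof omits all of these steps. In Section 2 we recall the definitions and introduce a summation operator $T$. This operator sends the mass function $\pi$ of $\Psi(\mu,\sigma^2)$ to a constant, and the mass function $p$ of $Y$ to a constant plus the zero bias error. Hence $T(p-c\pi)$ is exactly that error for a suitable number $c$. In Section 3 we prove the only estimate required, $\sum_jx_j^\pm\le\sum_j|(Tx)_j|$. In Section 4 we deduce the two theorems, numbered as in [12], without having to estimate $c$. The new part is the proof of Theorem 4.1. The passage to sums is a condensed form of the argument in [12], and the background facts are proved for completeness.

**2. Zero biasing and the approximating distribution.** The zero bias transformation is due to Goldstein and Reinert [11], and the following discrete version is taken from [12]. Write $\Delta f(j)=f(j+1)-f(j)$.

DEFINITION 2.1. Let $Y$ be integer valued, with mean $\mu$ and variance $\sigma^2\in(0,\infty)$. An integer-valued $Y^\star$ has the *$Y$-zero biased distribution* if

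$$\mathbb E[(Y-\mu)f(Y)]=\sigma^2\,\mathbb E\Delta f(Y^\star)\qquad\text{for every bounded }f:\mathbf Z\to\mathbf R.\tag{2.1}$$

The choices $f=\mathbf 1_{(j,\infty)}$ show that there is at most one such distribution. For existence we use a discrete form of the construction from a pair in [11]. If $Y'$ is an independent copy of $Y$, then by symmetry

$$\mathbb E[(Y-\mu)f(Y)]=\mathbb E[(Y-Y')^+(f(Y)-f(Y'))]=\sum_j\Delta f(j)\,\mathbb E[(Y-Y')\mathbf 1_{(Y'\le j<Y)}].$$

The last expectations are nonnegative and sum to $\mathbb E[((Y-Y')^+)^2]=\sigma^2$. Dividing them by $\sigma^2$ therefore gives the probabilities $\mathbb P(Y^\star=j)$. It also follows that

$$\sigma^2\,\mathbb E|Y^\star|\le\mathbb E[(Y-Y')^2(|Y|+|Y'|)]<\infty\qquad\text{if }\mathbb E|Y|^3<\infty.\tag{2.2}$$

Next let $W=\sum_{i=1}^n\xi_i$ have independent integer-valued summands with variances $\sigma_i^2$, where $\sigma^2=\sum_i\sigma_i^2\in(0,\infty)$. Put $W_i=W-\xi_i$ and take $\xi_i^\star$ independent of $W_i$. Here and below, terms with $\sigma_i^2=0$ are read as zero. Conditioning on $W_i$ gives

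$$\mathbb E[(W-\mathbb EW)f(W)]=\sum_{i=1}^n\mathbb E[(\xi_i-\mathbb E\xi_i)f(W_i+\xi_i)]=\sum_{i=1}^n\sigma_i^2\,\mathbb E\Delta f(W_i+\xi_i^\star),$$

which is the replacement rule of [11, 12]:

$$\mathcal L(W^\star)=\sum_{i=1}^n\frac{\sigma_i^2}{\sigma^2}\,\mathcal L(W_i+\xi_i^\star).\tag{2.3}$$

We turn to the approximating distribution. Fix $\mu\in\mathbf R$ and $\sigma^2>0$, and let $\kappa=\lceil\mu\rceil$. In [12], $\Psi(\mu,\sigma^2)$ is defined as the law of an integer-valued $S$ satisfying $\mathbb E\mathcal Bf(S)=0$ for all bounded $f$, where

$$\mathcal Bf(j)=\begin{cases}\sigma^2\Delta f(j)-(j-\mu)f(j),&j\ge\kappa,\\ \sigma^2\Delta f(j)-(j-\mu)f(j+1),&j<\kappa.\end{cases}$$

To describe $\pi_j=\mathbb P(S=j)$, set

$$a_j=\frac{|j-\mu|}{\sigma^2},\qquad I_j=\begin{cases}\{\kappa,\ldots,j\},&j\ge\kappa,\\ \{j,\ldots,\kappa-1\},&j<\kappa.\end{cases}$$

As $f$ runs over the indicators of single points, the equations $\mathbb E\mathcal Bf(S)=0$ say that, for some number $\gamma$,

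$$(1+a_j)\pi_j=\begin{cases}\pi_{j-1},&j>\kappa,\\ \gamma,&j=\kappa-1,\ \kappa,\\ \pi_{j+1},&j<\kappa-1.\end{cases}\tag{2.4}$$

Equivalently, $\pi_j=\gamma\prod_{i\in I_j}(1+a_i)^{-1}$. These products decay at least geometrically as $|j|\to\infty$. So exactly one $\gamma>0$ gives a probability distribution, and absolute convergence extends $\mathbb E\mathcal Bf(S)=0$ to all bounded $f$. Thus $\Psi(\mu,\sigma^2)$ is well defined.

For a real sequence $x=(x_j)_{j\in\mathbf Z}$, define the linear operator

$$(Tx)_j=x_j+\sum_{i\in I_j}a_ix_i,\qquad j\in\mathbf Z.$$

LEMMA 2.2. *Let $Y$ be integer valued, with mean $\mu$ and variance $\sigma^2$, and put*

$$p_j=\mathbb P(Y=j),\qquad q_j=\mathbb P(Y^\star=j),\qquad r_j=\begin{cases}q_j,&j\ge\kappa,\\ q_{j-1},&j<\kappa.\end{cases}$$

*Then, for all $j\in\mathbf Z$,*

$$(T\pi)_j=\gamma\qquad\textit{and}\qquad(Tp)_j=q_{\kappa-1}+p_j-r_j.$$

PROOF. By (2.4), the sum $\sum_{i\in I_j}a_i\pi_i$ telescopes to $\gamma-\pi_j$. Taking $f=\mathbf 1_{\{i\}}$ in (2.1) gives $(i-\mu)p_i=\sigma^2(q_{i-1}-q_i)$. Thus $a_ip_i$ equals $q_{i-1}-q_i$ for $i\ge\kappa$ and $q_i-q_{i-1}$ for $i<\kappa$, and $\sum_{i\in I_j}a_ip_i$ telescopes to $q_{\kappa-1}-r_j$. □

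**3. A telescoping inequality.** The weights $a_j$ increase as $j$ moves away from $\mu$ in either direction. The next lemma turns this into an estimate for $T$. Its proof keeps track of the negative part of a partial sum, a device familiar from $L^1$ contraction estimates for differential equations.

LEMMA 3.1. *Let $0\le w_1\le\cdots\le w_m$, let $y_1,\ldots,y_m$ be real, and put $s_k=\sum_{i=1}^kw_iy_i$. Then*

$$\sum_{k=1}^my_k^+\le\sum_{k=1}^m|y_k+s_k|.$$

PROOF. Let $s_0=0$. If $s_k<0$, which forces $w_k>0$, put $b_k=-s_k/w_k$. Otherwise put $b_k=0$. We claim that

$$y_k^++b_k-b_{k-1}\le|y_k+s_k|,\qquad1\le k\le m.\tag{3.1}$$

If $s_k\ge0$, the left side is at most $y_k^+\le(y_k+s_k)^+$.

Suppose that $s_k<0$. Since the weights are nondecreasing, $-s_{k-1}\le w_kb_{k-1}$, and so

$$w_kb_k=-s_{k-1}-w_ky_k\le w_k(b_{k-1}-y_k).$$

The left side of (3.1) is then at most $y_k^+-y_k=y_k^-\le(y_k+s_k)^-$.

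This proves (3.1). Now sum over $k$ and use $b_0=0\le b_m$. □

Given any real sequence $x$, apply the lemma to $x_\kappa,x_{\kappa+1},\ldots$ with weights $a_\kappa,a_{\kappa+1},\ldots$, and to $x_{\kappa-1},x_{\kappa-2},\ldots$ with weights $a_{\kappa-1},a_{\kappa-2},\ldots$. Add the two inequalities and let $m\to\infty$. Doing the same for $-x$, we obtain

$$\max\Big\{\sum_jx_j^+,\ \sum_jx_j^-\Big\}\le\sum_j|(Tx)_j|.\tag{3.2}$$

**4. The approximation theorems.** We first prove the bound for a general integer-valued variable.

THEOREM 4.1 (Goldstein and Xia [12]). *If $Y$ is integer valued, with mean $\mu$ and variance $\sigma^2\in(0,\infty)$, and $\kappa=\lceil\mu\rceil$, then*

$$d_{\mathrm{TV}}(\mathcal L(Y),\Psi(\mu,\sigma^2))\le\sum_{j\ge\kappa}|\mathbb P(Y=j)-\mathbb P(Y^\star=j)|+\sum_{j<\kappa}|\mathbb P(Y=j)-\mathbb P(Y^\star+1=j)|.$$

PROOF. In the notation of Lemma 2.2, the right side is $\sum_j|p_j-r_j|$. Put $c=q_{\kappa-1}/\gamma$ and $x=p-c\pi$. By that lemma, $Tx=p-r$.

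If $c\le1$, then

$$d_{\mathrm{TV}}(\mathcal L(Y),\Psi(\mu,\sigma^2))=\sum_j(p_j-\pi_j)^+\le\sum_jx_j^+,$$

and if $c>1$, then

$$d_{\mathrm{TV}}(\mathcal L(Y),\Psi(\mu,\sigma^2))=\sum_j(\pi_j-p_j)^+\le\sum_jx_j^-.$$

In either case (3.2) completes the proof. □

REMARK. Inequality (3.2) does the work of the Stein factor bound $|\Delta f_A|\le\sigma^{-2}$ in [12], Lemma 3.4. The monotonicity of the weights corresponds to that of the birth and death rates there. That lemma also gives pointwise refinements of the Stein factor, which neither theorem uses and which we do not recover. The general plan of comparing the solutions of an exact and a perturbed first-order equation appears, for characteristic functions, in Tikhomirov [14].

The discrete central limit theorem now follows from the replacement rule.

THEOREM 4.2 (Goldstein and Xia [12]). *Let $W=\sum_{i=1}^n\xi_i$ be a sum of independent integer-valued random variables, with $\mathbb EW=\mu$ and $\operatorname{Var}(W)=\sigma^2\in(0,\infty)$. Put*

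$$\sigma_i^2=\operatorname{Var}(\xi_i),\qquad W_i=W-\xi_i,\qquad d_+^{(i)}=d_{\mathrm{TV}}(\mathcal L(W_i),\mathcal L(W_i+1)).$$

*Let $\xi_i^\star$ have the $\xi_i$-zero biased distribution and be coupled to $\xi_i$ in any way. Then, for every $K>0$,*

$$\begin{aligned}d_{\mathrm{TV}}(\mathcal L(W),\Psi(\mu,\sigma^2))&\le\frac2{\sigma^2}\sum_{i=1}^n\sigma_i^2d_+^{(i)}\big[\mathbb E(|\xi_i-\xi_i^\star|\wedge K)+\mathbb E(|\xi_i-\xi_i^\star-1|\wedge K)\big]\\&\quad+\frac2{\sigma^2}\sum_{i=1}^n\sigma_i^2\big[\mathbb P(|\xi_i-\xi_i^\star|>K)+\mathbb P(|\xi_i-\xi_i^\star-1|>K)\big].\end{aligned}\tag{4.1}$$

*Moreover,*

$$d_{\mathrm{TV}}(\mathcal L(W),\Psi(\mu,\sigma^2))\le\frac2{\sigma^2}\sum_{i=1}^n\sigma_i^2d_+^{(i)}\big[\mathbb E|\xi_i-\xi_i^\star|+\mathbb E|\xi_i-\xi_i^\star-1|\big],\tag{4.2}$$

*and this bound is finite if $\mathbb E|\xi_i|^3<\infty$ for all $i$.*

PROOF. The bounds involve the couplings only through the law of each pair $(\xi_i,\xi_i^\star)$, so we may take this pair independent of $W_i$. For integers $k$ and $l$, the triangle inequality gives

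$$d_{\mathrm{TV}}(\mathcal L(W_i+k),\mathcal L(W_i+l))\le1\wedge\big(d_+^{(i)}|k-l|\big).$$

Extend both sums in Theorem 4.1 to all of $\mathbf Z$. Then use (2.3) and the convexity of $d_{\mathrm{TV}}$, and finally condition on $(\xi_i,\xi_i^\star)$. This yields

$$\begin{aligned}d_{\mathrm{TV}}(\mathcal L(W),\Psi(\mu,\sigma^2))&\le2\sum_{\varepsilon=0}^1d_{\mathrm{TV}}(\mathcal L(W),\mathcal L(W^\star+\varepsilon))\\&\le\frac2{\sigma^2}\sum_{i=1}^n\sigma_i^2\sum_{\varepsilon=0}^1d_{\mathrm{TV}}(\mathcal L(W_i+\xi_i),\mathcal L(W_i+\xi_i^\star+\varepsilon))\\&\le\frac2{\sigma^2}\sum_{i=1}^n\sigma_i^2\sum_{\varepsilon=0}^1\mathbb E\Big[1\wedge\big(d_+^{(i)}|\xi_i-\xi_i^\star-\varepsilon|\big)\Big].\end{aligned}$$

For $d,t\ge0$ we have $1\wedge(dt)\le d\,(t\wedge K)+\mathbf 1_{(t>K)}$, which gives (4.1), and $1\wedge(dt)\le dt$, which gives (4.2). The last assertion follows from (2.2). □

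REMARK. The applications in [12] follow as before from estimates of $d_+^{(i)}$. For instance, Proposition 4.6 of [2], applied to $W_i$, gives

$$d_+^{(i)}\le\Big(\sum_{l\ne i}\min\big\{1-d_{\mathrm{TV}}(\mathcal L(\xi_l),\mathcal L(\xi_l+1)),\ \tfrac12\big\}\Big)^{-1/2}.$$

Hence (4.2) is $O(n^{-1/2})$ when the summands have a fixed common distribution that has a finite third absolute moment and charges two consecutive integers.

## REFERENCES

[1] Barbour, A. D., Holst, L. and Janson, S. (1992). *Poisson Approximation*. Clarendon Press, Oxford.

[2] Barbour, A. D. and Xia, A. (1999). Poisson perturbations. *ESAIM Probab. Statist.* **3** 131–150.

[3] Brown, T. C. and Xia, A. (2001). Stein's method and birth–death processes. *Ann. Probab.* **29** 1373–1403.

[4] Čekanavičius, V. and Vaitkus, P. (2001). Centered Poisson approximation via Stein's method. *Lithuanian Math. J.* **41** 319–329.

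[5] Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer, Heidelberg.

[6] DeSalvo, S. (2026). Stein's method for negative binomial and hyper-negative-binomial laws, with applications. arXiv:2611.00275.

[7] Eichelsbacher, P. (2026). Stein solution factors via Mills ratios: Affine birth rates and symmetric potential distributions. arXiv:2609.25380.

[8] Eichelsbacher, P. and Reinert, G. (2008). Stein's method for discrete Gibbs measures. *Ann. Appl. Probab.* **18** 1588–1618.

[9] Ernst, M. and Swan, Y. (2019). Distances between distributions via Stein's method. arXiv:1909.11518.

[10] Fang, X. (2014). Discretized normal approximation by Stein's method. *Bernoulli* **20** 1404–1431.

[11] Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. *Ann. Appl. Probab.* **7** 935–952.

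[12] Goldstein, L. and Xia, A. (2006). Zero biasing and a discrete central limit theorem. *Ann. Probab.* **34** 1782–1806. arXiv:math/0509444.

[13] Röllin, A. (2008). Symmetric and centered binomial approximation of sums of locally dependent random variables. *Electron. J. Probab.* **13** 756–776.

[14] Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.
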